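\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\sphere}{\mathbb S^3}
\numberwithin{equation}{section}

\title{Tables of alternating genus two handlebody-knots with many crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the genus two handlebody-knots that have a long alternating diagram, with no bound on the number of crossings. Under a genus condition we prove that these diagrams are minimal. For every $n\geq 326$, this gives an explicit list of at least $2^{n-214}/n^2$ hyperbolic handlebody-knots of crossing number exactly $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

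Throughout, a \emph{handlebody-knot} is a genus two handlebody $V$ in the oriented $3$-sphere $\sphere$. Two handlebody-knots are \emph{equivalent} if an orientation-preserving homeomorphism of $\sphere$ takes one to the other. The \emph{crossing number} $c(V)$ is the least number of crossings in a diagram of any of the infinitely many spines of $V$. We call $V$ \emph{irreducible} if no sphere meets it in a single essential disk, and \emph{hyperbolic} if its exterior has no essential disk, annulus or torus.

Irreducible handlebody-knots were tabulated, up to mirror image, through six crossings by Ishii-Kishimoto-Moriuchi-Suzuki \cite{IKMS} and for seven crossings by Bellettini-Paolini-Paolini-Wang \cite[Theorem 1.1]{BPPW1}; see \cite{BPPW3} for Euler characteristic $-2$. Besides completeness, such a table asserts three things: its entries are irreducible, they are mutually inequivalent, and their diagrams are minimal. In \cite{BPPW1} all three rest on computation, and minimality depends on knowing every smaller entry. We prove the three assertions for a class of diagrams with arbitrarily many crossings, and we also separate mirror images.

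A \emph{bouquet diagram} $D\subset \mathbb S^2$ is a diagram of a spatial graph with one vertex $v$ and two loops $K_1,K_2$. It represents a handlebody-knot $V(D)$. By edges and faces of $D$ we mean those of its underlying $4$-valent graph. Two faces are \emph{adjacent} if they share an edge, and \emph{opposite} at a vertex if they occupy opposite corners there. Let $n$ be the number of crossings, and $k$ the number of crossings between $K_1$ and $K_2$.

\begin{definition}
$D$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item both smoothings of $v$ are connected, prime, alternating link diagrams, and $k\geq4$;
\item when $F,F'$ are opposite at $v$, no face is opposite to $F$ at one crossing and to $F'$ at another;
\item when $vx,vy$ are opposite edges at $v$, no face at $x$ is adjacent to a face at $y$, unless one of the two contains $v$.
\end{enumerate}
\end{definition}

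\begin{definition}
A face is \emph{near} if it contains $v$ or a neighbor of $v$. A crossing $x$ is \emph{rigid} if any two faces opposite at $x$ are not both near, and the only faces adjacent to both are the other two faces at $x$. An edge is \emph{inner} if it joins two crossings, and \emph{rigid} if both crossings are rigid. Let $e$ (resp.\ $\ell$) be the minimum over $j=1,2$ of the number of inner (resp.\ rigid) edges on $K_j$. An admissible diagram is \emph{long} if $e\ell\geq 8n$.
\end{definition}

Away from $v$, a crossing is rigid when no bigon or non-trivial Conway circle passes by it. If each loop has at least $n/2$ inner edges, then sixteen rigid edges on each loop make an admissible diagram long.

\begin{theorem}\label{teo:classification}
Let $D,D'$ be long diagrams. Then $V(D)$ is irreducible and hyperbolic. Moreover, $V(D)$ and $V(D')$ are equivalent if and only if $D$ and $D'$ are related by flypes and orientation-preserving homeomorphisms of $\mathbb S^2$.
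\end{theorem}

Taking $D'$ to be the mirror image of $D$ determines the chirality of $V(D)$.

\begin{theorem}\label{teo:minimal}
Let $D$ be a long diagram whose loops have Seifert genera $g_1,g_2$. If
\begin{equation}\label{eq:genus}
2g_1+2g_2+\min\{g_1,g_2\}>\Big(1+\frac{32}{\ell}\Big)n+\frac{k+5}{2},
\end{equation}
then $c(V(D))=n$.
\end{theorem}

\begin{theorem}\label{teo:table}
For every $n\geq326$, the diagrams constructed in Section \ref{sec:table} represent at least $2^{n-214}/n^2$ hyperbolic handlebody-knots of crossing number exactly $n$ that are mutually inequivalent, up to mirror image.
\end{theorem}

These results do not complete the eight crossing table; no diagram that small is long. We also do not know whether \eqref{eq:genus} can be dropped from Theorem \ref{teo:minimal}.

The closest earlier work is Sawollek \cite{Saw}, which builds on Menasco-Thistlethwaite \cite{MT} and treats Tait's conjectures for $4$-valent spatial graphs. There the graph is fixed, whereas the difficulty here is that the spine may change. Other infinite families of handlebody-knots are distinguished in \cite{Mot,LL,BPPW2}. We are not aware of an earlier determination of the crossing numbers of infinitely many hyperbolic genus two handlebody-knots.

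Section \ref{sec:prelim} proves an area estimate for singular surfaces in the exterior. Theorem \ref{teo:classification} is proved in Sections \ref{sec:irred} and \ref{sec:unique}, Theorem \ref{teo:minimal} in Section \ref{sec:minimal}, and Theorem \ref{teo:table} in Section \ref{sec:table}.

\section{Preliminaries}\label{sec:prelim}

Let $D$ be admissible, and let $E$ be the exterior of $V=V(D)$. Write $V=V_0\cup H_1\cup H_2$, where $V_0$ is a ball about $v$ and $H_j$ is a $1$-handle along $K_j$ with meridian $\mu_j$. Let $\Sigma$ be the four-holed sphere $\partial V\cap\partial V_0$.

For a finite family $\gamma$ of closed curves in $\partial V$, not necessarily simple, let $m(\gamma)$ be its geometric intersection number with $\mu_1\cup\mu_2$. A curve is \emph{central} if $m=0$, that is, if it is homotopic into $\Sigma$.

\subsection{Diagrams}
Let $D(r)$, $r\in\mathbb Q\cup\{\infty\}$, be obtained by replacing $v$ with the rational tangle of slope $r$. Slopes are normalized so that $D(0),D(\infty)$ are the smoothings and $D(1)$ is alternating. The essential simple central curves are $\mu_1,\mu_2$ and the curves $\nu_r\subset\Sigma$ of slope $r$. Each bounds a disk in $V$. Cutting $V$ along the disk bounded by $\nu_r$ leaves a regular neighborhood of the link $D(r)$.

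We use two consequences of (A1).
\begin{enumerate}[label=(P\arabic*)]
\item Two faces of $D$ share at most one edge, and the four faces at a vertex are distinct.
\item Two faces opposite at $v$ are not opposite at any crossing, and only the other two faces at $v$ are adjacent to both.
\end{enumerate}
Indeed, a failure of either gives a circle that meets one of the smoothings twice and has crossings on both sides.

\begin{lemma}\label{lem:closures}
\begin{enumerate}[label=(\roman*)]
\item If $r\neq-1$, every diagram of the link $D(r)$ has at least $n$ crossings, and every non-alternating one has at least $n+1$.
\item Every diagram of the link $D(-1)$ has at least $n-2$ crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=0,\infty$, statement (i) is the minimality theorem for prime alternating diagrams \cite{Thi}. For $r\neq0,\infty,-1$, the Kauffman polynomial of $D(r)$ has $z$-degree at least $n$ by \cite[Lemma 7]{Saw}. This degree is less than the number of crossings in any diagram \cite[Theorem 6]{Saw}.

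For (ii) we compute as in \cite{DLo}. Suppose a connected reduced alternating diagram has $n$ crossings and $\alpha$ circles in its all-$A$ state. Let $\beta$ be the first Betti number of its all-$A$ graph after parallel edges are identified. By \cite{DLi}, its Kauffman bracket is
\[(-1)^{\alpha-1}A^{n+2\alpha-2}\big(1-\beta A^{-4}+\text{lower terms}\big).\]
Name the smoothings so that $\langle D(-1)\rangle=A^{-1}\langle D(0)\rangle+A\langle D(\infty)\rangle$, and let $\alpha,\beta$ refer to $D(0)$. Thus $\alpha$ counts the faces of $D$ of one checkerboard color.

The graph of $D(\infty)$ arises from that of $D(0)$ by identifying two vertices. By (P2) and (A2), these are not adjacent and have no common neighbor. So the numbers for $D(\infty)$ are $\alpha-1$ and $\beta+1$, and the top term of $\langle D(-1)\rangle$ is $\pm A^{n+2\alpha-7}$. Symmetrically, the bottom term is $\pm A^{-n-2\alpha'+7}$, where $\alpha+\alpha'=n+3$. The span is therefore $4n-8$.

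If $D(-1)$ were split, it would be the split union of $K_1$ and $K_2$, and its span would be at most $4(n-k)+4<4n-8$. Hence all its diagrams are connected. A connected diagram with $c$ crossings has span at most $4c$, which proves (ii).
\end{proof}

\subsection{Polyhedra}
Let $B,W\subset E$ be the checkerboard surfaces of $D$. They meet in $n$ \emph{crossing arcs}, and $\chi(B)+\chi(W)=3-n$. Each face of $D$ gives a polygon in $B\cup W$ bounded alternately by crossing arcs and by arcs in $\partial V$, called its \emph{sides}.

As in \cite{Men1}, $B\cup W$ cuts $E$ into two balls. The boundary of each consists of a copy of every face and of disks in $\partial V$, called \emph{patches}. Patches of the upper ball correspond to the arcs of $D$ broken at undercrossings. Shrinking them to points gives the underlying graph of $D$ with two opposite edges at $v$ contracted, namely those that end at overpasses. For the lower ball the other two edges are contracted. Thus each ball has one octagonal patch, and its other patches are squares indexed by crossings.

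\begin{lemma}\label{lem:patch}
The faces around a patch are distinct, and two of them share an edge of the ball only if they are consecutive.
\end{lemma}

\begin{proof}
For squares this follows from (P1) and the coloring. Consider the octagon obtained by contracting $vx$ and $vy$. Its faces are
\[F_1,\ F_2,\ F_2',\ F_3',\ F_3,\ F_4,\ F_4',\ F_1',\]
where $F_1,\dots,F_4$ surround $v$, the faces $F_2',F_3'$ lie beyond $y$, and $F_4',F_1'$ lie beyond $x$. Colors alternate along the list. Condition (A2) gives $F_2'\neq F_4'$ and $F_1'\neq F_3'$, and (P1), (P2) exclude the other coincidences.

There are eight non-consecutive pairs of different colors. The pairs $F_1F_4$ and $F_2F_3$ share only a contracted edge. The pairs $F_1'F_2'$ and $F_3'F_4'$ are not adjacent by (A3). The four pairs $F_iF_{i+2}'$, with indices modulo $4$, are not adjacent by (P2).
\end{proof}

The two sides along an inner edge $s$ of $K_j$ form a circle $c_s\subset\partial V$ isotopic to $\mu_j$. If $s,s'$ are consecutive inner edges of $K_j$, then $c_s$ and $c_{s'}$ touch at the end of a crossing arc, and exactly one square patch lies between them.

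\subsection{Combinatorial area}
We use combinatorial area in the manner of Casson and Lackenby \cite{Lac1}; see also \cite{Lac2} for exteriors of alternating graphs.

Let $P$ be a compact orientable surface without closed components, and let $f\colon(P,\partial P)\to(E,\partial E)$ be a map transverse to $B\cup W$. The graph $f^{-1}(B\cup W)$ has $4$-valent interior vertices, and its edges are called \emph{face arcs}. It cuts $\partial P$ into \emph{patch arcs} and $P$ into \emph{regions}. A region $R$ with $p$ patch arcs and $q$ corners at interior vertices has \emph{type} $(p,q)$ and \emph{area}
\[\operatorname{area}(R)=\frac{2p+q}{4}-\chi(R).\]
The areas add up to $-\chi(P)$.

Homotope $f$, as a map of pairs, to minimize lexicographically the numbers of interior vertices, boundary vertices and vertex-free circles of the graph. Then the following hold.
\begin{enumerate}[label=(N\arabic*)]
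\item No patch arc has both ends on one side. Otherwise push it across that side.
\item No face arc joins a side to an adjacent crossing arc. Otherwise push $\partial P$ along it, past the interior vertex.
\item No disk region has type $(0,2)$ or is bounded by a circle in a face. In the first case both corners lie on one edge of the ball by (P1), and they can be cancelled. In the second case the circle can be removed.
\end{enumerate}

\begin{lemma}\label{lem:nonneg}
Every region that is not a disk component of $P$ has non-negative area.
\end{lemma}

\begin{proof}
A region of negative area is a disk with $2p+q\leq3$. If $p=0$, then $q$ is even by the coloring, and (N3) applies. By Lemma \ref{lem:patch} and (P1), type $(1,0)$ violates (N1) and type $(1,1)$ violates (N2).
\end{proof}

We call $f$ \emph{tight} if $P$ has no disk component and no essential arc of $P$ is sent to a path homotopic into $\partial E$ relative to its ends.

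\begin{theorem}\label{thm:area}
If $f$ is tight, then $\ell\cdot m(f(\partial P))\leq-16\chi(P)$.
\end{theorem}

\begin{proof}
No face arc has both ends on one side. Indeed, by tightness such an arc would cut a disk off $P$. The regions in this disk would have total area $-\frac12$, contradicting Lemma \ref{lem:nonneg}.

Let $Q$ be a square patch at a rigid crossing $x$, and let $R$ be a region of area zero with a patch arc $\alpha$ in $Q$. We claim that $R$ has type $(2,0)$ and that its two face arcs run parallel to the same crossing arc. By (N1), $\alpha$ joins distinct faces $F,F'$, and $R$ is a disk of type $(1,2)$ or $(2,0)$.

Suppose $F,F'$ are opposite at $x$. In type $(1,2)$, the third face met by $R$ is adjacent to both. By rigidity it is a face at $x$, and (N2) fails. In type $(2,0)$, a second patch meets both $F$ and $F'$. It is not the octagon, since $F,F'$ are not both near. If it were a square at a crossing $x'$, rigidity would force $x$ and $x'$ to have the same four faces, and hence the same four edges, which is impossible.

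So $F,F'$ are adjacent, and the coloring excludes type $(1,2)$. By Lemma \ref{lem:patch} and (P1), the two patches met by $R$ are the ends of the edge between $F$ and $F'$. This proves the claim.

Next, let $s$ be a rigid edge with ends $x,x'$, and let $s_0,s,s_1$ be consecutive edges of its loop. Each face containing $s$ has at least three crossing arcs. For if it were a bigon, two faces would be opposite at both $x$ and $x'$, which was just excluded; and if it were a triangle containing $v$, all faces at $x$ would be near.

A subarc of $\partial P$ that runs along the handle from $c_{s_0}$ to $c_{s_1}$ contains consecutive patch arcs $\alpha_0,\dots,\alpha_t$ such that $\alpha_0$ joins $c_{s_0}$ to $c_s$, $\alpha_t$ joins $c_s$ to $c_{s_1}$, and the others have both ends on $c_s$. Suppose they all lie in regions of area zero. By the claim, the two face arcs at the ends of each $\alpha_i$ are parallel to one crossing arc. For $\alpha_0$ it is the arc at $x$, and for $\alpha_t$ it is the arc at $x'$. So some face arc is parallel to two different crossing arcs. This is impossible in a face with at least three.

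Hence some $\alpha_i$ lies in a region of positive area. Such a region has area at least $p/8$, and a given patch arc arises in this way from at most two rigid edges. Each passage of $\partial P$ through a handle therefore accounts for area at least $\ell/16$. There are at least $m(f(\partial P))$ passages.
\end{proof}

\section{Irreducibility}\label{sec:irred}

\begin{theorem}\label{thm:irred}
If $D$ is admissible, then $\partial E$ is incompressible in $E$, and so $V$ is irreducible. If in addition $\ell>0$, then $V$ is hyperbolic.
\end{theorem}

\begin{proof}
The boundary of a compressing disk cannot be homotoped into a patch. Its regions would thus have non-negative area by Lemma \ref{lem:nonneg}, yet total area $-1$. This proves the first assertion.

Since $E$ is also irreducible, the loop theorem, applied in the double of $E$, shows that a two-sided, incompressible, $\partial$-incompressible surface with boundary and without disk components is tight.

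Replace $v$ with a second copy of the tangle outside $V_0$, placed so that the result alternates. The new diagram is connected and prime by (P1). By Menasco \cite{Men2}, every incompressible torus in the link exterior $E\cup_\Sigma E$ is boundary-parallel. The surface $\Sigma$ is incompressible and meets every boundary torus. An incompressible torus in $E$ would therefore cut off a product $T^2\times I$ containing $\Sigma$. This is impossible, since $\pi_1(\Sigma)$ is not abelian.

Let $A\subset E$ be an essential annulus. By Theorem \ref{thm:area}, its boundary curves are central, so they bound disjoint disks in $V$. If the disks are not parallel, their union with $A$ is a sphere that some loop in $V$ crosses exactly once, a contradiction.

If they are parallel, then $A$ and an annulus in $\partial V$ bound a submanifold $Y\subset E$, which is a solid torus because $E$ has no incompressible torus. The union of $Y$ and the part of $V$ between the disks is a punctured lens space in $\sphere$, and hence a ball. So $A$ is longitudinal in $Y$ and thus boundary-parallel, a contradiction.
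\end{proof}

\section{No duplicates}\label{sec:unique}

We show that the meridians $\mu_1,\mu_2$ of a long diagram are determined by the handlebody-knot. To do so, we apply the area estimate for one diagram to the checkerboard surfaces of another.

\begin{lemma}\label{lem:checker}
The frontiers of regular neighborhoods of $B$ and $W$ are tight.
\end{lemma}

\begin{proof}
The argument is the standard one for alternating links; compare \cite{MT}. Let $\widetilde B$ be the frontier for $B$. It has no disk component, since each face has at least two crossing arcs. A compressing or $\partial$-compressing disk $\Delta$ of $\widetilde B$ lies in the union of the two balls along the white faces. Choose $\Delta$ to meet the white faces minimally.

If $\Delta$ misses them, then $\partial\Delta$ lies in one black face, or in one black face and one patch. By Lemma \ref{lem:patch}, $\Delta\cap\widetilde B$ is inessential in $\widetilde B$.

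Otherwise, some outermost subdisk of $\Delta$ contains at most one endpoint of $\Delta\cap\widetilde B$. Its boundary consists of an arc in a white face together with an arc in a black face, an arc in a patch, or one of each. By (P1) and Lemma \ref{lem:patch}, the ends of the white arc lie, respectively, on one crossing arc, on one side, or on a side and an adjacent crossing arc. In each case $\partial\Delta$ can be slid across the boundary of the white face, contradicting minimality. The same argument applies to $W$.
\end{proof}

\begin{theorem}\label{thm:spine}
If $D,D'$ are long, then every homeomorphism $(\sphere,V(D'))\to(\sphere,V(D))$ takes $\mu_1'\cup\mu_2'$ to $\mu_1\cup\mu_2$, up to isotopy.
\end{theorem}

\begin{proof}
Identify the two pairs, and use primes for objects associated with $D'$. Since $(e\ell')(e'\ell)\geq64nn'$, we may assume by symmetry that $e\ell'\geq8n$. By Lemma \ref{lem:checker} for $D$ and Theorem \ref{thm:area} for $D'$,
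\[m'(\partial B)+m'(\partial W)\leq\frac{16(n-3)}{\ell'}<2e.\]

No patch is a bigon, so $\partial B$ and $\partial W$ are in minimal position. We can then isotope $\mu_1'\cup\mu_2'$ into minimal position with both; see \cite[Lemma 3.3]{FM}. The graph $\partial B\cup\partial W$ contains at least $e$ circles $c_s$ isotopic to $\mu_j$, no two of which share an edge. Hence $e\cdot m'(\mu_j)<2e$. Since $\mu_j$ bounds a disk in $V$, the number $m'(\mu_j)$ is even, so it is zero.

Suppose the two pairs of meridians differ. Then some $\mu_i'$ is a curve $\nu_r$. Cutting $V$ along the disk it bounds shows that $D(r)$ is one of the loops of $D'$. This loop has a diagram with at most $n'-4$ crossings by (A1), so Lemma \ref{lem:closures} gives $n-2\leq n'-4$. In the same way, $n'-2\leq n-4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:classification}]
The first assertion is Theorem \ref{thm:irred}. The one-vertex spine dual to $\mu_1\cup\mu_2$ is unique up to isotopy. So, by Theorem \ref{thm:spine}, $V(D)$ and $V(D')$ are equivalent if and only if $D$ and $D'$ represent ambient isotopic spatial graphs.

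By \cite[Corollary 5]{Saw}, ambient isotopic diagrams of $4$-valent graphs, all of whose smoothings are reduced, prime and alternating, are related by flypes and orientation-preserving homeomorphisms of $\mathbb S^2$. Conversely, these moves preserve the spatial graph.
\end{proof}

\section{Minimality}\label{sec:minimal}

Let $D$ be long and satisfy \eqref{eq:genus}. Set
\[X_j=2g_j-1,\qquad X=\min\{X_1,X_2\},\qquad h=\frac k2,\qquad\lambda=1+\frac{32}{\ell}.\]
Then \eqref{eq:genus} reads
\begin{equation}\label{eq:X}
X_1+X_2+\tfrac12X-h>\lambda n.
\end{equation}
The loop $K_j$ has at least $2g_j$ self-crossings, so $n\geq X_1+X_2+2h$. It follows that $X>6h$.

Vertices can be resolved without adding crossings, so it suffices to consider trivalent spines $\Gamma$ of $V$. The three edges of $\Gamma$ are dual to three disks, whose boundaries we call the \emph{meridians} of $\Gamma$. We say $\Gamma$ is \emph{remote} if none of its meridians is a curve $\nu_r$.

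\subsection{Remote spines}
Let $\Gamma$ be remote. It cannot have both $\mu_1$ and $\mu_2$ as meridians, for the third would then be some $\nu_r$. After relabeling, we may assume that \emph{no meridian of $\Gamma$, other than possibly $\mu_2$, is central}.

Following Freedman-He \cite{FH}, we cone off a cycle and compare the resulting punctured disk with the Thurston norm. The additional point here is that most boundary curves that link $K_1$ cost two punctures rather than one.

Write $\chi_-(S)$ for the sum of $\max\{0,-\chi\}$ over the components of a surface $S$. By Gabai \cite[Corollary 6.18]{Gab}, a singular surface representing $a$ times the Seifert class in the exterior of $K_j$ has $\chi_-\geq|a|X_j$.

\begin{lemma}\label{lem:cone}
Let $C\subset\Gamma$ be a cycle of class $a[K_1]+b[K_2]\in H_1(V)$, and set
\[y_1=|a|X_1-|b|h,\qquad y_2=|b|X_2-|a|h.\]
If $C$ is the understrand at $N$ crossings of a diagram of $\Gamma$, then
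\[\lambda N\geq\max\{2y_1,\ y_1+y_2,\ y_2\}.\]
\end{lemma}

\begin{proof}
\emph{Step 1: a tight surface.}
Push $C$ slightly upward and cone it to a point above the diagram. This gives a map $f\colon\Delta\to\sphere$ of a disk that meets $\Gamma$ transversally in $N$ interior points, called \emph{punctures}.

Consider all maps with the same boundary and at most $N$ punctures, transverse to $\Gamma$ and $\partial V$. Choose one that minimizes $(\chi_-(P),|\partial P|)$ lexicographically, where $P=f^{-1}(E)$.

Every curve of $\partial P$ is essential in $\partial V$. Otherwise we could remove it by mapping the subdisk it bounds close to $\partial V$. By Theorem \ref{thm:irred}, $P$ has no disk component. If an essential arc of $P$ were homotopic into $\partial E$, pushing it into $V$ would cut $P$ along it and lower the complexity. So $f|_P$ is tight.

Call the disk components of $f^{-1}(V)$ \emph{caps}, and let $d$ be their number. The component containing $\partial\Delta$ is not a cap, since $[C]\neq0$. As $V-\Gamma$ deformation retracts onto $\partial V$, every cap contains a puncture. For the same reason, the boundary of a cap with exactly one puncture is homotopic in $\partial V$ to a meridian of $\Gamma$. Thus $\chi_-(P)<d\leq N$. Writing $m=m(f(\partial P))$, we obtain from Theorem \ref{thm:area} that
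\begin{equation}\label{eq:m}
m\leq16N/\ell.
\end{equation}

\emph{Step 2: comparison with the genus.}
The exterior of $K_1$ is $E_1=E\cup H_2$. Let $\widehat P$ be obtained from $P$ by capping off any set of central boundary curves that are null-homotopic in $\partial E_1$. We claim that
\begin{equation}\label{eq:norm}
y_1\leq\chi_-(\widehat P)+m/2.
\end{equation}

Homotope $\partial\widehat P$ so that it runs over $H_2$ in at most $m$ straight arcs. Their algebraic number is $\pm b$. Coning $K_2$ upward or downward in $D$ gives a singular disk punctured at most $h$ times by $K_1$. Its boundary lies in $\partial V$, runs once over $H_2$, and misses $H_1$.

Add to $\widehat P$ a total of $|b|$ copies of the part of this disk in $E_1$, oriented so that the algebraic number of arcs on $H_2$ becomes zero. Then join oppositely directed arcs in pairs by at most $(m+|b|)/2$ bands in $H_2$. The resulting singular surface has its boundary in $\partial E_1$ and represents $\pm a$ times the Seifert class. Each band raises $\chi_-$ by at most one, so
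\[|a|X_1\leq\chi_-(\widehat P)+|b|(h-1)+\tfrac12(m+|b|).\]
This implies \eqref{eq:norm}. Taking $\widehat P=P$, and arguing likewise for $K_2$, we get
\begin{equation}\label{eq:d}
y_1\leq d+m/2,\qquad y_2\leq d+m/2.
\end{equation}

\emph{Step 3: the extra punctures.}
Call a curve of $\partial P$ \emph{active} if its image has non-zero linking number with $K_1$. In the tree dual to $\partial P\subset\Delta$, the active curves form a forest $\mathcal F$. Let $t$ be the number of active curves that are not central.

Consider a component of $P$, or a component of $f^{-1}(V)$ that contains neither a puncture nor $\partial\Delta$. The linking numbers of its boundary curves add up to zero, so it is not a leaf of $\mathcal F$. If a cap with one puncture is a leaf, then its boundary is an active meridian of $\Gamma$. This is not $\mu_2$, so it is not central. There are thus at most $t$ such leaves. Apart from the caps with one puncture, at most $N-d$ components contain punctures.

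Hence $\mathcal F$ has at most $1+t+N-d$ leaves, and therefore
\[\sum_{u\in\mathcal F}\max\{0,\deg u-2\}\leq N-d+t,\]
where the sum is over the vertices.

A central curve that is not active is null-homotopic in $\partial E_1$, because $\Sigma$ lies in an annulus in $\partial E_1$ with core $\mu_1$. Cap off all such curves to obtain $\widehat P$. The remaining boundary consists of the active curves and at most $m-t$ others. So $\chi_-(\widehat P)\leq N-d+m$, and \eqref{eq:norm} gives
\begin{equation}\label{eq:Nd}
y_1\leq N-d+3m/2.
\end{equation}

By \eqref{eq:d} and \eqref{eq:Nd}, each of $2y_1$, $y_1+y_2$ and $y_2$ is at most $N+2m$. This is at most $\lambda N$ by \eqref{eq:m}.
\end{proof}

\begin{corollary}\label{cor:remote}
Every diagram of a remote spine has more than $n$ crossings.
\end{corollary}

\begin{proof}
Let the diagram have $n'$ crossings. Note that
\[y_1+y_2=|a|(X_1-h)+|b|(X_2-h).\]

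Suppose $\Gamma$ is a theta graph. The numbers $N$ for its three cycles add up to $2n'$. If the classes $(a,b)$ of the cycles are $(1,0)$, $(0,1)$, $(1,\pm1)$ up to sign, then Lemma \ref{lem:cone} gives
\[2\lambda n'\geq2X_1+X_2+(X_1+X_2-2h).\]
Otherwise, the positive even numbers $\sum|a|$ and $\sum|b|$ are not both $2$, and
\[2\lambda n'\geq2(X_1+X_2+X-3h).\]

Suppose $\Gamma$ is a handcuff graph. The numbers $N$ for its two cycles add up to at most $n'$. If their classes are $(1,0)$ and $(0,1)$ up to sign, then $\lambda n'\geq2X_1+X_2$. Otherwise, $\sum|a|$ and $\sum|b|$ are positive and not both $1$, and $\lambda n'\geq X_1+X_2+X-3h$.

Since $X>6h$, every case gives $\lambda n'\geq X_1+X_2+\frac12X-h$. Now apply \eqref{eq:X}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:minimal}]
Take a diagram with $n'$ crossings of a trivalent spine $\Gamma$. By Corollary \ref{cor:remote}, we may assume that some edge $\varepsilon$ of $\Gamma$ has meridian $\nu_r$. Then $\Gamma-\varepsilon$ contains the link $D(r)$. Lemma \ref{lem:closures} gives $n'\geq n$, unless $r=-1$ and $\varepsilon$ takes part in at most one crossing.

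In the remaining case $\varepsilon$ is not a loop, since it would then give a compressing disk of $\partial E$. If its only crossing is a self-crossing, remove it by a Reidemeister I move. If it crosses another edge once, slide one of its vertices past that strand. This adds one crossing and creates two consecutive overpasses or underpasses.

Now $\varepsilon$ has no crossings. Contract it and expand the resulting vertex the other way. We obtain a diagram of a new spine $\Gamma'$ that either has at most $n'$ crossings, or has $n'+1$ and does not alternate.

If $\Gamma'$ is remote, then $n'+1>n$ by Corollary \ref{cor:remote}. Otherwise some meridian of $\Gamma'$ is a curve $\nu_{r'}$. The two unchanged meridians are disjoint from and not isotopic to $\nu_{-1}$, so $\nu_{r'}$ belongs to the new edge, and $r'\neq-1$. Deleting the new edge leaves a diagram of $D(r')$, and Lemma \ref{lem:closures}(i) gives $n'\geq n$.
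\end{proof}

\section{A table for every large crossing number}\label{sec:table}

\subsection{The diagrams}
Let $w$ be a word of length $c$ in the letters $\sigma_1,\sigma_2^{-1}$ that begins with $(\sigma_1\sigma_2^{-1})^{50}$ and whose closure as a $3$-braid is a knot. The closed braid diagram is prime and alternating, and its genus $g$ satisfies $2g=c-2$ by \cite{Cro}. Draw it with the $\sigma_1$-crossings on the unbounded face.

Name the first hundred crossings $a_{-2},b_{-2},\dots,a_{47},b_{47}$. They span triangular faces
\[t_i=a_ib_ia_{i+1},\qquad u_i=b_{i-1}a_ib_i.\]
The faces adjacent to $t_i$ are $u_i$, $u_{i+1}$ and the unbounded face. Those adjacent to $u_i$ are $t_{i-1}$, $t_i$ and the innermost face.

Take a second such word $w'$, of length $c'$. Place the two diagrams side by side, so that the paths $a_{-1}a_0a_1a_2$ and $a_2'a_1'a_0'a_{-1}'$ face each other. Let the middle edges touch at a vertex $v$. Push each of the other two edges of the first path across the edge facing it, forming a clasp. For $\delta\in\{0,1\}$, give the finger pushed from $a_{-1}a_0$ exactly $\delta$ half twists. Choose the new crossings to be of the same checkerboard type as the old ones.

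The resulting bouquet diagram $D(w,w',\delta)$ has $n=c+c'+4+\delta$ and $k=4$. Its loops are the closures of $w$ and $w'$.

\begin{lemma}\label{lem:examples}
$D(w,w',\delta)$ is admissible, and $\ell\geq160$.
\end{lemma}

\begin{proof}
The unbounded face is divided into two faces $S_1,S_2$ at $v$ and a third face $O$. Both smoothings are connected and alternating. In each of them two faces share at most one edge. Indeed, this holds in the closed braid diagrams, and the pieces of a subdivided edge separate different pairs of faces. This gives (A1).

The faces $t_0,t_0'$ are opposite at crossings only to bounded faces of their own braid diagrams. The face $S_1$ is opposite to $u_0$, $u_1'$, one clasp bigon, and possibly $O$. The face $S_2$ is opposite to $u_1$, $u_0'$ and the other clasp bigon. This gives (A2).

Opposite edges at $v$ lie on different loops, and no bounded face of the first braid diagram is adjacent to one of the second. This gives (A3).

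Finally, the adjacencies listed above show that $a_i$ and $b_i$ are rigid for $3\leq i\leq45$. These crossings span $169$ edges, and the same holds on the other loop.
\end{proof}

\subsection{Enumeration}

\begin{proof}[Proof of Theorem \ref{teo:table}]
Write $n=c+c'+4+\delta$ with $c,c'$ even and $|c-c'|\leq2$. Every diagram $D(w,w',\delta)$ has $e\geq n-7$, so it is long by Lemma \ref{lem:examples}. The left side of \eqref{eq:genus} is at least $n-9+(n-11)/4$, and the right side is at most $6n/5+9/2$. So \eqref{eq:genus} holds for $n\geq326$. By Theorems \ref{teo:classification} and \ref{teo:minimal}, all these handlebody-knots are hyperbolic and have crossing number $n$.

By Theorem \ref{thm:spine}, each of them determines the unordered pair of its loops, so it remains to count knots. There are $2^{c-100}$ words of length $c$ with the given beginning. Varying the last two letters shows that at least half of them close to knots.

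An oriented knot is the closure of at most three conjugacy classes of $3$-braids \cite{BM}. Two of our words are conjugate only if they are cyclic permutations of each other, as is seen in the quotient $\mathbb Z_2*\mathbb Z_3$ of the braid group. Hence a knot, up to orientation and mirror image, arises from at most $12c$ words. The number of unordered pairs is therefore at least
\[\frac12\cdot\frac{2^{c-101}}{12c}\cdot\frac{2^{c'-101}}{12c'}\geq\frac{2^{n-214}}{n^2}.\qedhere\]
\end{proof}

\end{document}
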